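\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Deep points of convex subsets of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balser and Lytchak on centers of
convex subsets of dimension at most two in spherical buildings. The center is
obtained from the points through which geodesics can be prolonged farthest.
\end{abstract}

\maketitle

\section{Introduction}

In their work on invariant convex sets in symmetric spaces, Kleiner and Leeb
asked whether a convex subset of a spherical building which is not a building
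has radius at most $\frac\pi2$ \cite[Question 1.5]{KL2}. A weaker question is
whether it has a \emph{center}, that is, a point fixed by all of its
isometries. For subcomplexes and automorphisms of the building this is Tits'
Center Conjecture, proved for thick buildings in \cite{MT,LR,R1}. For general
convex subsets, Balser and Lytchak obtained the following answer
\cite[Thm.\ 1.1]{BL1}.

\begin{thm}\label{main}
Every convex subset $X$ of a spherical building with $\dim X\le 2$ is a
building or contains a point fixed by all isometries of $X$.
\end{thm}

The purpose of this note is to give a simpler proof. The ambient building may
have any dimension, and $X$ need not be compact or even closed.

The argument in \cite{BL1} is the only earlier one known to us. It uses
ultralimits to produce a counterexample of least radius, passes to a minimal
invariant subset, and studies non-removable points and a diametral pair in
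further ultraproducts. It also needs a strict inequality between radius and
diameter, which rests on Kleiner's dimension theory \cite{K}, a fixed point
theorem for spaces of radius $\frac\pi2$, and a separate result on subsets
containing a circle. None of these ingredients appears below. Instead we name
an invariant set and show that it is small. Call a point of $X$
\emph{$s$-deep} if every geodesic of $X$ ending there can be prolonged in $X$
by the length $s$, as a local geodesic.

\begin{prop}\label{small}
Let $X$ be a closed convex subset of a spherical building, with
$\dim X\le2$, which is neither a building nor a point. Let $m$ be the supremum
of all $s$ for which $X$ has an $s$-deep point. Then $m>0$, and for all $s<m$
sufficiently close to $m$ the $s$-deep points lie in a ball of radius less
than $\frac\pi2$ centered in $X$.
\end{prop}

The circumcenter of these points is then a center of $X$.

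\begin{rem}
Apart from basic facts on CAT(1) spaces and buildings, we quote two results.
One is Ekeland's variational principle. The other is the criterion that a
closed convex subset is a building if each of its points has an antipode in
it (Theorem \ref{criterion}). This criterion holds in every dimension, and the
proof in \cite{BL1} depends on it as well.
\end{rem}

\begin{rem}
Depth is a quantitative form of the notion of an inner point in \cite{BL2}.
In a convex body in a sphere the deepest point is the incenter.
Ramos-Cuevas \cite{R2} used incenters to answer the question of Kleiner and
Leeb for several classes of subcomplexes. His method relies on a concavity
property of the distance to the boundary, which fails for general convex
subsets and is not needed here. The study of the directions from a
circumcenter to the farthest points is familiar from proofs of Jung's theorem,
compare \cite{LS}.
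\end{rem}

Here is the idea behind Proposition \ref{small}. Suppose that the deepest
points exist and have a circumcenter $z$, with circumradius at least
$\frac\pi2$. Since the link of $z$ is at most one-dimensional, three of the
farthest ones span a triangle which winds around $z$. Each side can be
prolonged by $m$ at both ends, so it has length at most $\pi-2m$. By the
triangle inequality the sides stay at distance at least
$\frac\pi2-(\frac\pi2-m)=m$ from $z$, and equality is impossible because each
side is seen from $z$ under a positive angle. Every geodesic ending at $z$ can
be prolonged until it hits the triangle. So $z$ is deeper than the deepest
points.

\section{Preliminaries}

\subsection{Notations}
We write $d$ for all distances, including those in links, and $xy$ for the
geodesic between points with $d(x,y)<\pi$. Points at distance $\pi$ are
\emph{antipodes}. For a set $\Omega$ we put
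$\rad_z(\Omega)=\sup_{x\in\Omega}d(z,x)$. The convex sets called $X$ are
always non-empty.

Ekeland's principle \cite{E} is used in the following form. If $f$ is
continuous and bounded below on a non-empty complete metric space and
$\varepsilon>0$, then there is a point $z$ with
$f(y)\ge f(z)-\varepsilon\, d(y,z)$ for all $y$.

\subsection{CAT(1) spaces}\label{cat}
The following facts can be found in \cite[ch.\ II.1--II.3]{BH}. The angles of
a triangle of perimeter less than $2\pi$ do not exceed those of its comparison
triangle in $S^2$. The direction of $zy$ at $z$ depends continuously on $y$ as
long as $0<d(z,y)<\pi$. Two geodesics leaving a point in antipodal directions
form a local geodesic, and a local geodesic of length at most $\pi$ is a
geodesic. In particular, a local geodesic of length at least $\pi$ contains an
antipode of its starting point.

If $\Omega$ is a non-empty subset of a complete CAT(1) space and
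$\rad_z(\Omega)<\frac\pi2$ for some $z$, then $\Omega$ has a unique
circumcenter \cite[II.2.7]{BH}. It is fixed by every isometry preserving
$\Omega$.

\subsection{Convex subsets of buildings}
Let $G$ be a spherical building, see \cite[sect.\ 3]{KL1}. It is a complete
CAT(1) space of diameter $\pi$ in which any two chambers lie in an apartment.
The link $S_zG$ is a building, whose chambers are the links of the chambers
containing $z$. For each $z$ fix $0<r_z<\frac\pi2$ such that every $y$ with
$d(y,z)<r_z$ shares a chamber with $z$, and call such points \emph{near} $z$.
Then:
\begin{equation}\label{flat}
\text{if $y$ is near $z$ and $x\in G$, then $x,y,z$ lie in an apartment.}
\end{equation}

Let $X\subset G$ be convex, so that $xy\subset X$ for all $x,y\in X$ with
$d(x,y)<\pi$. By $\dim X$ we mean the largest dimension of an intersection of
$X$ with a chamber or, equivalently, with an apartment. Since $X$ contains a
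round ball of this dimension, it is at most the geometric dimension used in
\cite{BL1}. So the hypothesis made there implies ours.

For $z\in X$ let $S_zX\subset S_zG$ be the set of initial directions of
geodesics in $X$ starting at $z$. By \eqref{flat}, short geodesics in two
non-antipodal directions span a spherical triangle in $X$, so $S_zX$ is
convex. Likewise, short geodesics in $k+1$ independent directions tangent to
one chamber span a $(k+1)$-simplex. Hence $\dim S_zX<\dim X$. We also note:
\begin{equation}\label{meridian}
\parbox{0.82\textwidth}{if $z$ has an antipode $z'\in X$, then every
$v\in S_zX$ is the initial direction of a geodesic of length $\pi$ in $X$.}
\end{equation}
Indeed, take $y\in X$ near $z$ in the direction $v$. By \eqref{flat},
$zy\cup yz'$ is such a geodesic.

Buildings are recognized by the following result.

\begin{thm}[{\cite[Thm.\ 1.1, $(3)\Rightarrow(1)$]{BL2}}]\label{criterion}
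Let $X$ be a closed convex subset of a spherical building. If every point of
$X$ has an antipode in $X$, then $X$ is a building.
\end{thm}

The next two lemmas are known in substance, compare \cite{BL2}. We include
their proofs.

\begin{lem}\label{ball}
Let $X\subset G$ be convex of dimension $n$. Then for some $z\in X$ and $s>0$
the ball of radius $s$ around $z$ in $X$ is a round $n$-dimensional ball of
radius $s$ inside a chamber.
\end{lem}

\begin{proof}
Choose a round $n$-dimensional ball $B\subset X$ inside a chamber, with center
$z$ and radius $s<\frac\pi2$. Any $q\in X$ lies in an apartment containing
$B$. There it belongs to the great sphere spanned by $B$, since otherwise $q$
and $B$ would span a subset of $X$ of dimension $n+1$. Thus $d(q,z)\le s$
implies $q\in B$.
\end{proof}

The second lemma expresses that, in dimension one, an open ball of radius
$\pi$ is a tree.

\begin{lem}\label{tree}
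Let $L$ be a convex subset of a building with $\dim L\le1$. Let $\eta$ be a
path in $L$ from $a$ to $b$, where $d(a,b)<\pi$. If some $v\in L$ has no
antipode on $\eta\cup ab$, then $\eta$ covers $ab$.
\end{lem}

\begin{proof}
Otherwise $\eta$ contains an arc from $a$ to $b$ different from $ab$, so
$\eta\cup ab$ contains a simple closed curve $C$. Let $c$ be a point of $C$
farthest from $v$. Then $0<d(v,c)<\pi$. Since $S_cL$ is convex of dimension
$0$, any two of its points are antipodes. So by \eqref{flat} a small ball
around $c$ in $L$ consists of segments glued at $c$. The curve $C$ runs into
two different ones. One of these prolongs $vc$, and hence $C$ contains points
farther from $v$ than $c$.
\end{proof}

\section{Deep points}

In this section $X$ is a closed convex subset of a building, of any dimension,
which is neither a building nor a point.

\begin{defn}
Let $0<s<\pi$. A point $x\in X$ is \emph{$s$-deep} if for every $v\in S_xX$
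some geodesic of length $s$ in $X$ starts at $x$ in a direction antipodal to
$v$. It is \emph{deep} if it is $s$-deep for some $s$.
\end{defn}

Isometries of $X$ preserve the set of $s$-deep points. Deep points exist by
Lemma \ref{ball}. The following lemma adapts the reasoning by which the radius
of $X$ is shown to be less than $\pi$ in \cite{BL2}.

\begin{lem}\label{deep}
Let $x,x'\in X$ be $s$-deep.
\begin{enumerate}
\item[(a)] The point $x$ has no antipode in $X$.
\item[(b)] No inner point of a local geodesic in $X$ starting at $x$ has an
antipode in $X$.
\item[(c)] We have $d(x,q)\le\pi-s$ for all $q\in X$, and
$d(x,x')\le\pi-2s$. In particular $s\le\frac\pi2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $x$ has an antipode, and let $q\in X$ with $0<d(q,x)<\pi$.
Since $x$ is deep, the direction of $xq$ has an antipode in $S_xX$. By
\eqref{meridian} we can therefore prolong $qx$ by the length $\pi$, and $q$
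has an antipode in $X$. The same holds trivially if $d(q,x)\in\{0,\pi\}$.
By Theorem \ref{criterion}, $X$ is a building, contrary to our assumption.

(b) If an inner point $y$ had an antipode, then by \eqref{meridian} the part
from $x$ to $y$ could be prolonged by $\pi$. This would give an antipode of
$x$.

(c) Let $\gamma:[0,l]\to X$ be a local geodesic such that $\gamma(t)$ is deep
for some $t<\pi$. Then $l\le\pi$, since otherwise the antipodes $\gamma(0)$
and $\gamma(\pi)$ would contradict (b). By (a) the geodesics $qx$ and $xx'$
exist. Apply the observation to $qx$ prolonged by $s$ beyond $x$ (for
$q\ne x$), and to $xx'$ prolonged by $s$ at both ends. If $x=x'$, use any
local geodesic of length $2s$ with midpoint $x$. There is one, because $S_xX$
is non-empty by (a).
\end{proof}

\section{The Proof of the Main Theorem}

\begin{proof}[Proof of Proposition \ref{small}]
Lemmas \ref{ball} and \ref{deep} give $0<m\le\frac\pi2$. A spherical triangle
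with sides $\frac\pi2$, $m$, $\frac\pi2-m$ has angle $0$ between the first two
sides. So by the law of cosines, all sufficiently small
$\delta\in(0,\frac m{10})$ have the following property:
\begin{equation}\label{thin}
\parbox{0.82\textwidth}{if the sides of a triangle in $S^2$ are within
$5\delta$ of $\frac\pi2$, $m$, $\frac\pi2-m$, then the angle between the first
two is less than $\frac m2$.}
\end{equation}
Fix such a $\delta$, put $s=m-\delta$, and let $\Omega\neq\emptyset$ be the
set of $s$-deep points. Suppose that $\rad_y(\Omega)\ge\frac\pi2$ for all
$y\in X$. By Ekeland's principle there is $z\in X$ with
\begin{equation}\label{ekeland}
\rad_y(\Omega)\ \ge\ \rad_z(\Omega)-\tfrac12\sin(\tfrac s4)\,d(y,z)
\qquad\text{for all }y\in X.
\end{equation}
We will show that $z$ is $(m+\delta)$-deep, contradicting the definition of
$m$.

Call $x\in\Omega$ \emph{far} if $d(z,x)>\frac\pi2-\delta$. Far points exist,
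and they satisfy $d(z,x)\le\pi-s$ by Lemma \ref{deep}(c). Let
$A\subset S_zX$ be the set of directions from $z$ to far points.

\smallskip
\emph{Step 1: $\diam A\le\pi-s$.}
Let $x,x'$ be far and put $l=d(z,x)$. Prolonged by $s$ beyond $x'$, the
geodesic $zx'$ becomes longer than $\frac\pi2+\delta>\pi-l$. Let $w$ be the
point reached after the length $\pi-l$. Since $d(x,w)\le\pi-s$, the triangle
$zxw$ has perimeter less than $2\pi$. Its comparison angle $\alpha$ at $z$
satisfies
\[
\cos d(x,w)=-\cos^2l+\sin^2l\,\cos\alpha\le\cos\alpha .
\]
Hence $\angle_z(x,x')\le\alpha\le d(x,w)\le\pi-s$.

\smallskip
\emph{Step 2: for each $u\in S_zX$ there is $a\in A$ with
$d(u,a)>\frac\pi2-\frac s4$.}
Suppose that this fails for $u$. For small $t>0$ let $z_t\in X$ be the point
at distance $t$ from $z$ in the direction $u$. If $x$ is far, then
\eqref{flat} and the spherical law of cosines give
\[
d(z_t,x)\le d(z,x)-t\sin\tfrac s4+O(t^2).
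\]
The error is uniform in $x$, since $d(z,x)\in[\frac\pi2-\delta,\pi-s]$. All
other $x\in\Omega$ satisfy $d(z_t,x)\le\rad_z(\Omega)-\delta+t$. So $y=z_t$
violates \eqref{ekeland} for small $t$.

\smallskip
\emph{Step 3: there is a triangle $\Delta=a_1a_2a_3$ in $S_zX$, with vertices
in $A$ and sides of length at least $2s$, which contains an antipode of every
$v\in S_zX$.}
Choose $a_1,a_2\in A$ with $d(a_1,a_2)\ge\diam A-\frac s2$. Let $u$ be their
midpoint, and take $a_3\in A$ with $d(u,a_3)>\frac\pi2-\frac s4$. If $u$ were
on $a_ia_3$ for $i=1$ or $2$, we would get
\[
d(u,a_3)=d(a_i,a_3)-\tfrac12d(a_1,a_2)
\le\tfrac12\diam A+\tfrac s4\le\tfrac\pi2-\tfrac s4 .
\]
So the path $a_1a_3\cup a_3a_2$ does not cover $a_1a_2$. Since
$\dim S_zX\le1$, Lemma \ref{tree} shows that every $v\in S_zX$ has an antipode
on $\Delta$. Taking $v=a_1$, we see that the perimeter of $\Delta$ is at least
$2\pi$. By Step 1 each side has length at least $2\pi-2(\pi-s)=2s$.

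\smallskip
Let $x_i$ be a far point in the direction $a_i$, and let $i\ne j$.

\smallskip
\emph{Step 4: $m+\delta<d(z,y)<\pi$ for all $y\in x_ix_j$.}
The upper bound follows from Lemma \ref{deep}(a),(b). Suppose that
$d(z,y)\le m+\delta$. Then both $d(x_i,y)$ and $d(x_j,y)$ exceed
$\frac\pi2-m-2\delta$. By Lemma \ref{deep}(c) their sum is at most
$\pi-2m+2\delta$, so both are less than $\frac\pi2-m+4\delta$. For $k=i,j$ the
triangle inequality now gives $d(z,x_k)<\frac\pi2+5\delta$ and
$d(z,y)>m-5\delta$. Thus \eqref{thin} applies to the comparison triangle of
$zx_ky$, and $\angle_z(x_k,y)<\frac m2$. It follows that $d(a_i,a_j)<m<2s$,
contrary to Step 3.

\smallskip
\emph{Step 5: $z$ is $(m+\delta)$-deep.}
By Step 4, the directions from $z$ to the points $y\in x_ix_j$ form a path
$\eta$ from $a_i$ to $a_j$ in $S_zX$. It contains no antipode of $a_i$.
Otherwise some $x_iz\cup zy$ would be a local geodesic. This would be shorter
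than $\pi$ by Lemma \ref{deep}(a), hence equal to $x_iy$, although
$z\notin x_ix_j$. So Lemma \ref{tree}, with $v=a_i$, shows that $\eta$ covers
$a_ia_j$.

By Step 4 again, every point of $\Delta$ is therefore the initial direction
of a geodesic in $X$ longer than $m+\delta$. Since $\Delta$ contains an
antipode of every $v\in S_zX$, the point $z$ is $(m+\delta)$-deep.
\end{proof}

It remains to take the circumcenter and to deal with sets which are not
closed.

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is closed and is neither a building nor a point, then Proposition
\ref{small} provides a non-empty invariant set of circumradius less than
$\frac\pi2$ in $X$. Its circumcenter is a center of $X$, see Subsection
\ref{cat}. This proves the theorem for closed sets.

For general $X$ we use induction on $\dim X$, and show at the same time that
$X$ is closed if its closure $\bar X$ is a building. Convex sets of dimension
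$0$ are closed, so let $X\ne\bar X$. The set $\bar X$ is convex. By Lemma
\ref{ball} applied to $\bar X$, the set $X$ contains a dense subset of a round
ball of dimension $\dim\bar X$. Hence $\dim\bar X=\dim X$.

For $c\in\bar X\setminus X$ let $V_c$ be the set of directions from $c$ to
points of $X$ near $c$. It is non-empty and dense in $S_c\bar X$, convex by
\eqref{flat}, and of smaller dimension than $X$. It contains no pair of
antipodes, since $c$ does not lie on a geodesic of $X$. So $V_c$ is not a
building. By induction, $V_c$ has a center and its closure is not a building.
As links of buildings are buildings, $\bar X$ is not a building.

The isometry group $\Gamma$ of $X$ acts on $\bar X$, and by the closed case it
fixes some $c\in\bar X$. If $c\notin X$, then $\Gamma$ acts isometrically on
$V_c$ and fixes a direction $u\in V_c$. Choose $x\in X$ near $c$ in the
direction $u$. By \eqref{flat}, $x$ is determined by $u$ and $d(c,x)$. Hence
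$\Gamma$ fixes $x$.
\end{proof}

\begin{rem}
The bound on the dimension enters only through Lemma \ref{tree}, applied to
the link $S_zX$. The argument bounds the circumradius of the nearly deepest
points and not that of $X$, so it does not answer the question of Kleiner and
Leeb.
\end{rem}

\end{document}
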